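\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\ddt}{\frac{\diff}{\diff t}}
\DeclareMathOperator{\DIV}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Ass}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Nonlocal Cahn-Hilliard equation with degenerate mobility:\\
Short proofs of the incompressible limit and of the convergence to stationary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
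Elbar, Perthame, Poiatti and Skrzeczkowski showed that a degenerate nonlocal Cahn-Hilliard
model of tissue growth converges to a Hele-Shaw problem when the pressure law becomes stiff.
We give a short proof of their theorem. A single truncation bounds the pressure in $L^\infty$.
A single inequality then bounds it in $L^2_tH^1_x$ and, because it becomes an equality in the
limit, also gives strong convergence in that space. No De Giorgi iteration, no estimate on
the time derivative of the pressure and no regularity of the initial datum are needed. We also
deduce their theorem on the long time behaviour from the Poincar\'e inequality, with an
exponential rate even when the source term is present.
\end{abstract}

\section{Introduction}

In the tissue model of \cite{EPPS}, cells are pushed apart by a pressure, attract each other
through a convolution kernel, and multiply as long as the pressure stays below a threshold.
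Two theorems are proved there: solutions converge to those of a free boundary problem as the
pressure law stiffens, and they converge to a constant as time grows. The purpose of this paper
is to prove both by shorter arguments. The starting point is that the Laplacian of the
attractive potential is controlled by the mass alone. Attraction therefore compresses the
tissue at a bounded rate, and cell death overcomes it once the pressure is high enough.

\subsection{Mathematical setting}

Let $\Omega$ be the flat torus of dimension $d\in\{1,2,3\}$. We write
$\Omega_T=\Omega\times(0,T)$, $H^{-1}=(H^1(\Omega))'$, $\langle\cdot,\cdot\rangle$ for the
pairing of $H^{-1}$ with $H^1$, and $\overline f$ for the mean of $f$ over $\Omega$. The
density $u\ge0$ solves
\begin{equation}\label{nonlocal}
\partial_t u-\DIV(u\nabla\mu)=uG(p),\qquad \mu=p+B_\eps(u),\qquad p=u^\gamma,\quad\gamma\ge1,
\end{equation}
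where $B_\eps(u)=\eps^{-2}(u-\omega_\eps*u)$. The parameter $\eps>0$ is fixed and
$\omega_\eps=\eps^{-d}\omega(\cdot/\eps)$ is a standard mollifier (smooth, nonnegative, radial,
compactly supported, of integral one), regarded as a function on $\Omega$. The source is
$G(p)=p_H-p$ with $p_H>0$. For the long time behaviour we also allow $G=0$. We abbreviate
\[
a=\eps^{-2},\qquad V=a\,\omega_\eps*u,\qquad\text{so that}\qquad \mu=p+au-V .
\]

\begin{Ass}[Initial condition]\label{initial}
The datum $u_0$ is measurable and $0\le u_0\le p_H^{1/\gamma}$ a.e.
\end{Ass}

\begin{definition}\label{def:weak}
A weak solution is a function $u\ge0$ with $u(0)=u_0$ and
\[
u\in C_{weak}([0,T];L^{\gamma+1}(\Omega))\cap L^2(0,T;H^1(\Omega))\cap L^{2\gamma+1}(\Omega_T)
\qquad\forall T>0,
\]
which satisfies \eqref{nonlocal} in the sense of distributions, with
$\nabla p=\gamma u^{\gamma-1}\nabla u$.
\end{definition}

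The flux is integrable because $u^\gamma$ and $\nabla u$ lie in $L^2(\Omega_T)$. This class
contains the solutions of \cite[Lemma 1.3]{EPPS}, and none of the quantitative bounds listed in
that lemma is assumed. As in \cite{EPPS}, the theorems concern arbitrary weak solutions, and we
do not discuss existence.

\subsection{The main results}

The first theorem is the incompressible limit.

\begin{theorem}[Incompressible limit]\label{thm:incompressible}
Let $G(p)=p_H-p$, let $u_0$ satisfy Assumption \ref{initial} for all large $\gamma$, and let
$u_\gamma$ be weak solutions with pressures $p_\gamma=u_\gamma^\gamma$. Along a subsequence
$\gamma\to\infty$, for all $T>0$ and $q\in[1,\infty)$,
\begin{align*}
&u_\gamma\overset{*}{\rightharpoonup}u_\infty &&\text{in }L^\infty(\Omega\times(0,\infty)),\\
&u_\gamma\to u_\infty,\quad p_\gamma\to p_\infty &&\text{in }L^q(\Omega_T),\\
&u_\gamma\rightharpoonup u_\infty,\quad p_\gamma\to p_\infty &&\text{in }L^2(0,T;H^1(\Omega)),\\
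&\partial_tu_\gamma\rightharpoonup\partial_tu_\infty &&\text{in }L^2(0,T;H^{-1}).
\end{align*}
The limit has initial value $u_\infty(0)=u_0$ and solves, in
$\mathcal D'(\Omega\times[0,\infty))$,
\begin{align}
&\partial_tu_\infty-\DIV\big(u_\infty\nabla(p_\infty+B_\eps(u_\infty))\big)=u_\infty G(p_\infty),
\label{incom}\\
&p_\infty\Big(\Delta p_\infty+\frac1{2\eps^2}\Delta u_\infty^2
-\frac1{\eps^2}\DIV\big(u_\infty(\nabla\omega_\eps*u_\infty)\big)+u_\infty G(p_\infty)\Big)=0 .
\label{compl}
\end{align}
Moreover $\langle\partial_tu_\infty,p_\infty\rangle=0$ for a.e.\ $t>0$, and
\begin{equation}\label{graph}
0\le u_\infty\le1,\qquad p_\infty\ge0,\qquad p_\infty(1-u_\infty)=0
\qquad\text{a.e. in }\Omega\times(0,\infty).
\end{equation}
\end{theorem}

The product in \eqref{compl} has its usual meaning: the bracket lies in $L^2(0,T;H^{-1})$ and
is paired with $\varphi p_\infty$, where $\varphi$ is the test function.

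Theorem \ref{thm:incompressible} contains \cite[Theorem 1.5]{EPPS}. There, the pressure is
stated to converge weakly in $L^2(0,T;H^1(\Omega))$ and strongly in $L^q(\Omega_T)$ for $q<3$,
under additional bounds on $\nabla u_0$, $\Delta u_0$ and $\Delta u_0^{\gamma+1}$.

The second theorem concerns the long time behaviour. The relevant equilibrium is
\[
u_*=p_H^{1/\gamma}\quad\text{if }G(p)=p_H-p,\qquad\qquad u_*=\overline u_0\quad\text{if }G=0,
\]
where in the second case we always suppose $u_0\not\equiv0$.

\begin{theorem}[Long time behaviour]\label{thm:stationary}
Fix $\gamma\ge1$ and let $u$ be a weak solution whose datum $u_0\not\equiv0$ satisfies
Assumption \ref{initial}. There are $C,\lambda>0$, independent of $t$, such that
\[
\|u(t)-u_*\|_{L^q(\Omega)}\le Ce^{-\lambda t}\qquad\forall t\ge0
\]
in each of the following cases:
\begin{itemize}
\item $G(p)=p_H-p$ and $q\in[1,\infty)$;
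\item $G=0$ and $q\in[1,\gamma+1)$. Here $\lambda$ depends only on $\Omega$, $\gamma$, $q$ and
$\overline u_0$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.6]{EPPS}, which in the first case gives convergence for
$q<\gamma+1$ without a rate.

\subsection{Literature review}

\textbf{Incompressible limit.} The stiff pressure limit for tumor growth goes back to
\cite{PQV}. For \eqref{nonlocal}, the proof in \cite{EPPS} starts from energy and entropy
estimates and a nonlocal Poincar\'e inequality, and then has four stages. De Giorgi iterations
bound the density, though not the pressure. Two integral estimates bound the pressure in
$L^2_tH^1_x$ and in $L^3$. The equation is differentiated in time to obtain compactness of the
pressure. Finally, following \cite{LX,David}, the gradient of
$\frac\gamma{\gamma+1}u^{\gamma+1}+\frac a2u^2$ is shown to converge strongly, which gives
\eqref{compl}. Below, Lemma \ref{lem:max} replaces the first stage. Inequality \eqref{key},
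together with its limiting equality, replaces the other three.

The shortest treatment of a comparable model that we know is by He, Li and Perthame \cite{HLP},
for a Newtonian drift on $\R^d$ and without the term $\Delta u^2$. They also avoid time
derivatives of the pressure. They estimate the gradients of several powers of the density,
identify the source by compensated compactness, subtract the limit equation to obtain strong
convergence of $\nabla u^{\gamma+1}$, and return to $\nabla p$ by a splitting argument. We work
with the norm of $p$ itself, so that these intermediate steps do not arise.

\medskip
\noindent\textbf{Origin of the ingredients.} That the source can absorb the Laplacian of an
attractive potential in a maximum principle is observed in \cite[Section 5]{HLP}, as a
complement to the limit. Lemma \ref{lem:max} is a version of this for weak solutions of
\eqref{nonlocal}. The proof of $p_\infty\partial_tu_\infty=0$ by time translations is the one in
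\cite{David,HLP}, and a similar idea appears for crowd motion in \cite{MRS}. The complementarity
condition is obtained without compactness of $\nabla p$ in \cite{GKM}, through an obstacle
problem, and in \cite{HSW}, from the limit system. The identity
$\nabla u_\infty\cdot\nabla p_\infty=0$, and the remark that complementarity in turn forces
strong convergence of $\nabla p$, are in \cite[Sections 4 and 5]{PQTV}. In that paper solutions
increase in time and compactness of $p$ is established beforehand. What we add is an
arrangement of these ideas in which one inequality gives the a priori bound, the compactness of
$p$ and the compactness of $\nabla p$ all at once.

\medskip
\noindent\textbf{Entropy methods.} The entropy we use is, up to a factor, that of \cite{EPPS}.
There it is combined with compactness of time translates when $G\neq0$, and with a logarithmic
Sobolev inequality when $G=0$. We bound it directly by its dissipation. General inequalities of
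this kind for Fokker-Planck equations with reaction are due to Kondratyev and Vorotnikov
\cite{KV}. The case needed here has an elementary proof.

\section{Basic a priori estimates}\label{sec:apriori}

All our estimates come from testing \eqref{nonlocal} with a function of $u$. If
$\beta:[0,\infty)\to\R$ is Lipschitz and piecewise $C^1$, and $F'=\beta$, then
$t\mapsto\int_\Omega F(u)\diff x$ is absolutely continuous on every $[0,T]$ and
\begin{equation}\label{test}
\ddt\int_\Omega F(u)\diff x+\int_\Omega u\,(\nabla p+a\nabla u-\nabla V)\cdot\nabla\beta(u)\diff x
=\int_\Omega uG(p)\beta(u)\diff x .
\end{equation}
For smooth solutions this is an integration by parts. Lemma \ref{lem:test} shows that it holds
for every weak solution, so we need no approximation scheme.

\subsection{Control of the mass}

\begin{proposition}\label{prop:mass}
For all $t\ge0$ we have $\overline u(t)\le u_*\le\max(1,p_H)$. Consequently there is a constant
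$K$, independent of $\gamma$ and $t$, such that
\begin{equation}\label{K}
|\nabla V|\le K,\qquad|\Delta V|\le K .
\end{equation}
\end{proposition}

\begin{proof}
If $G=0$ the mass is conserved. Otherwise Jensen's inequality gives
$\ddt\overline u\le\overline u\,(p_H-\overline u^{\,\gamma})$. The right-hand side is
nonpositive whenever $\overline u\ge u_*$, and $\overline u(0)\le u_*$, so
$\overline u\le u_*$. Placing the derivatives on the kernel, we obtain \eqref{K} with
$K=a|\Omega|\max(1,p_H)\big(\|\nabla\omega_\eps\|_{L^\infty}+\|\Delta\omega_\eps\|_{L^\infty}\big)$.
\end{proof}

\subsection{Entropy estimate}

Define
\[
h(s)=s\log\frac s{u_*}-s+u_*,\qquad \Phi(u)=\int_\Omega h(u)\diff x,\qquad
R(s)=-s\,G(s^\gamma)\log\frac s{u_*}.
\]
Both $h$ and $R$ are nonnegative. The function $h$ is convex, and on $[0,u_*]$ it decreases
strictly from $u_*$ to $0$.

\begin{proposition}\label{prop:entropy}
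The function $t\mapsto\Phi(u(t))$ is absolutely continuous on every $[0,T]$ and
\begin{equation}\label{entropy}
\ddt\Phi(u)+\int_\Omega\nabla p\cdot\nabla u\diff x
+\int_\Omega(a\nabla u-\nabla V)\cdot\nabla u\diff x+\int_\Omega R(u)\diff x=0 .
\end{equation}
Each of the three integrals is nonnegative.
\end{proposition}

\begin{proof}
Take $F(s)=h(s+\delta)$ with $0<\delta<1$ in \eqref{test} and integrate in time. Then
$u\nabla\beta(u)=\frac u{u+\delta}\nabla u$, which tends to $\nabla u$ as $\delta\to0$, since
$\nabla u=0$ a.e.\ on $\{u=0\}$. We use monotone convergence in the term containing
$\nabla p\cdot\nabla u=\gamma u^{\gamma-1}|\nabla u|^2\ge0$ and dominated convergence in the
others. The source term is dominated by $C(1+u^{\gamma+2})$, which is integrable because
$\gamma+2\le2\gamma+1$. This proves \eqref{entropy}. The second integral is nonnegative because
$\|\nabla V\|_{L^2}=a\|\omega_\eps*\nabla u\|_{L^2}\le a\|\nabla u\|_{L^2}$.
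\end{proof}

\section{Incompressible limit: proof of Theorem \ref{thm:incompressible}}

In this section $G(p)=p_H-p$ and $V_\gamma=a\,\omega_\eps*u_\gamma$. We first bound the pressure
in $L^\infty$ and in the Hilbert space
\[
X=L^2(0,T;H^1(\Omega)),\qquad\|f\|_X^2=\int_{\Omega_T}\big(|\nabla f|^2+f^2\big)\diff x\diff t .
\]
Weak convergence of the pressure is then enough to derive all the limit equations. Strong
convergence comes last.

\subsection{An $L^\infty$ bound on $p_\gamma$}

\begin{lemma}\label{lem:max}
For all $\gamma\ge1$ and $t\ge0$ we have $p_\gamma(t)\le p_H+K$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
We omit the index $\gamma$. Let $M=(p_H+K)^{1/\gamma}$ and $z=(u-M)^+$. Since
$u\nabla z=\nabla(\frac12z^2+Mz)$ and $0\le\frac12z^2+Mz\le uz$, the bound \eqref{K} gives
\[
\int_\Omega u\nabla V\cdot\nabla z\diff x
=-\int_\Omega\Big(\frac{z^2}2+Mz\Big)\Delta V\diff x\le K\int_\Omega uz\diff x .
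\]
Take $\beta(s)=(s-M)^+$ in \eqref{test} and discard the term
$u(\nabla p+a\nabla u)\cdot\nabla z\ge0$. We get
\[
\frac12\ddt\int_\Omega z^2\diff x\le\int_\Omega uz\,(K+p_H-p)\diff x\le0,
\]
because $p>p_H+K$ wherever $z>0$. As $z(0)=0$, it follows that $z=0$.
\end{proof}

\subsection{Estimates on the derivatives, uniformly in $\gamma$}

\begin{lemma}\label{lem:est}
For each $T>0$ there is $C$ such that, for all $\gamma\ge2$,
\begin{gather}
\|p_\gamma\|_X^2\le\int_{\Omega_T}\big(\nabla V_\gamma\cdot\nabla p_\gamma+p_H\,p_\gamma\big)
\diff x\diff t+\frac C{\gamma-1},\label{key}\\
\|p_\gamma\|_X+\|u_\gamma\|_X+\|\partial_tu_\gamma\|_{L^2(0,T;H^{-1})}\le C.\label{bounds}
\end{gather}
\end{lemma}

\begin{proof}
We omit the index again. Since $u$ is bounded and $\gamma\ge2$, we may take
$\beta(u)=u^{\gamma-1}$ in \eqref{test}. Then $F(u)=p/\gamma$ and
$u\nabla\beta(u)=\frac{\gamma-1}\gamma\nabla p$. Multiplying by
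$\frac\gamma{\gamma-1}=1+\frac1{\gamma-1}$, we find
\[
\int_\Omega\big(|\nabla p|^2+a\nabla u\cdot\nabla p-\nabla V\cdot\nabla p-pG(p)\big)\diff x
=\frac1{\gamma-1}\Big(\int_\Omega pG(p)\diff x-\ddt\int_\Omega p\diff x\Big).
\]
On the left, $\nabla u\cdot\nabla p\ge0$ and $-pG(p)=p^2-p_Hp$. On the right, $pG(p)\le p_H^2$,
$p(0)\le p_H$ and $p(T)\ge0$. Integration over $(0,T)$ gives \eqref{key}.

By \eqref{K} and \eqref{key} we have $\|p\|_X^2\le C\|p\|_X+C$, so $p$ is bounded in $X$. In the
same way, \eqref{entropy} and $\Phi(u_0)\le u_*|\Omega|$ give
\[
a\int_{\Omega_T}|\nabla u|^2\diff x\diff t\le u_*|\Omega|+K\int_{\Omega_T}|\nabla u|\diff x\diff t,
\]
so $\nabla u$ is bounded in $L^2(\Omega_T)$. By Lemma \ref{lem:max}, the functions $u$,
$u\nabla\mu$ and $uG(p)$ are then bounded in $L^2(\Omega_T)$, and \eqref{nonlocal} bounds
$\partial_tu$.
\end{proof}

\subsection{The limit $\gamma\to\infty$}

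\paragraph{Step 1. The limit equation.}
By Lemmas \ref{lem:max} and \ref{lem:est} and a diagonal argument, there is a subsequence along
which $u_\gamma\overset*\rightharpoonup u_\infty$ in $L^\infty(\Omega\times(0,\infty))$ and, for
all $T$,
\[
u_\gamma\rightharpoonup u_\infty\ \text{ in }X\cap H^1(0,T;H^{-1}),\qquad
p_\gamma\rightharpoonup p_\infty\ \text{ in }X .
\]
In particular $u_\infty(0)=u_0$. By the Aubin-Lions lemma, $u_\gamma\to u_\infty$ in
$L^2(\Omega_T)$, and hence in $L^q(\Omega_T)$ for all finite $q$. It follows that
$\nabla V_\gamma\to\nabla V_\infty$ in $L^2(\Omega_T)$, where $V_\infty=a\,\omega_\eps*u_\infty$.

As $G$ is affine, each of $u_\gamma\nabla\mu_\gamma$, $u_\gamma G(p_\gamma)$ and
$(1-u_\gamma)p_\gamma$ is the product of a strongly and a weakly convergent sequence in
$L^2(\Omega_T)$. Passing to the limit in the first two gives \eqref{incom}, as an identity in
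$L^2(0,T;H^{-1})$. Next, we have
\[
0\le u_\gamma\le(p_H+K)^{1/\gamma},\qquad p_\gamma\ge0,\qquad
(1-u_\gamma)p_\gamma\le\max_{s\ge0}\,(1-s)s^\gamma\le\frac1{\gamma+1}.
\]
In the limit, $0\le u_\infty\le1$, $p_\infty\ge0$ and $(1-u_\infty)p_\infty\le0$, which gives
\eqref{graph}.

Thus at almost every point either $p_\infty=0$ or $u_\infty=1$. The gradient of a Sobolev
function vanishes a.e.\ on each level set, so
\begin{equation}\label{orth}
u_\infty\nabla p_\infty=\nabla p_\infty,\qquad\nabla u_\infty\cdot\nabla p_\infty=0
\qquad\text{a.e.}
\end{equation}

\paragraph{Step 2. The complementarity condition.}
By \eqref{incom} and \eqref{orth}, the bracket in \eqref{compl} equals $\partial_tu_\infty$. We
therefore have to show that
\begin{equation}\label{pdtu}
\int_0^\infty\langle\partial_tu_\infty,\varphi\,p_\infty\rangle\diff t=0
\qquad\forall\varphi\in C_c^\infty(\Omega\times[0,\infty)).
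\end{equation}
The integrand is integrable up to $t=0$. By a cutoff in time and linearity, we may suppose that
$\varphi$ vanishes near $t=0$ and that $\varphi\ge0$. For small $|\tau|$ set
\[
J(\tau)=\int_0^\infty\!\!\int_\Omega\varphi(x,t)\,p_\infty(x,t)\,u_\infty(x,t+\tau)\diff x\diff t .
\]
By \eqref{graph}, $J(\tau)\le\int_0^\infty\!\int_\Omega\varphi p_\infty\diff x\diff t=J(0)$.
The difference quotients of $u_\infty$ in time converge to $\partial_tu_\infty$ in
$L^2_{loc}(0,\infty;H^{-1})$, so $J'(0)$ exists and equals the integral in \eqref{pdtu}. It
vanishes because $J$ is maximal at $0$. This proves \eqref{compl}. Taking $\varphi$ independent
of $x$ gives $\langle\partial_tu_\infty,p_\infty\rangle=0$ for a.e.\ $t$.

\paragraph{Step 3. Strong convergence of the pressure.}
Test \eqref{incom} with $p_\infty$. The time derivative contributes nothing by Step 2, so
\[
\int_{\Omega_T}u_\infty(\nabla p_\infty+a\nabla u_\infty-\nabla V_\infty)\cdot\nabla p_\infty
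\diff x\diff t=\int_{\Omega_T}u_\infty p_\infty(p_H-p_\infty)\diff x\diff t .
\]
By \eqref{orth} and $u_\infty p_\infty=p_\infty$, this reads
\begin{equation}\label{keylimit}
\|p_\infty\|_X^2=\int_{\Omega_T}\big(\nabla V_\infty\cdot\nabla p_\infty+p_H\,p_\infty\big)
\diff x\diff t .
\end{equation}
Since $\nabla V_\gamma$ converges strongly, the right-hand side of \eqref{key} tends to that of
\eqref{keylimit}. Hence $\limsup_{\gamma\to\infty}\|p_\gamma\|_X\le\|p_\infty\|_X$. Together
with weak convergence in the Hilbert space $X$, this gives $p_\gamma\to p_\infty$ in $X$. By
Lemma \ref{lem:max} the convergence also holds in $L^q(\Omega_T)$ for all finite $q$. Theorem
\ref{thm:incompressible} is proved. \qed

\section{Convergence to equilibria: proof of Theorem \ref{thm:stationary}}

Now $\gamma\ge1$ is fixed. By Proposition \ref{prop:entropy},
\begin{equation}\label{diss}
\ddt\Phi(u)+D(u)\le0,\qquad D(u):=\int_\Omega\big(\nabla p\cdot\nabla u+R(u)\big)\diff x .
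\end{equation}
In both cases we show that $\Phi(u)\le CD(u)$. We use the elementary inequality
\begin{equation}\label{power}
|s^\alpha-k^\alpha|\ge k^{\alpha-1}|s-k|\qquad(s,k\ge0,\ \alpha\ge1)
\end{equation}
and the following lemma, whose first part is a classical Csisz\'ar-Kullback type bound.

\begin{lemma}
For every $t$, respectively almost every $t$,
\begin{gather}
\|u-u_*\|_{L^1(\Omega)}^2\le4u_*|\Omega|\,\Phi(u),\label{CK}\\
\overline u^{\,\gamma-1}\int_\Omega(u-\overline u)^2\diff x
\le C(\Omega,\gamma)\int_\Omega\nabla p\cdot\nabla u\diff x.\label{poincare}
\end{gather}
\end{lemma}

\begin{proof}
The inequality $\log y\le y-1$ with $y=\sqrt{u_*/s}$ gives $h(s)\ge(\sqrt s-\sqrt{u_*})^2$.
Moreover $\int_\Omega(\sqrt u+\sqrt{u_*})^2\diff x\le4u_*|\Omega|$ by Proposition
\ref{prop:mass}. Thus \eqref{CK} follows from the Cauchy-Schwarz inequality.

Let $\alpha=\frac{\gamma+1}2$ and define $k\ge0$ by $k^\alpha=\overline{u^\alpha}$. Jensen's
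inequality gives $k\ge\overline u$. The mean is the best constant approximation in $L^2$, so
\eqref{power} and the Poincar\'e inequality yield
\[
\overline u^{\,\gamma-1}\int_\Omega(u-\overline u)^2\diff x\le k^{\gamma-1}\int_\Omega(u-k)^2\diff x
\le\int_\Omega(u^\alpha-k^\alpha)^2\diff x\le C(\Omega)\int_\Omega|\nabla u^\alpha|^2\diff x .
\]
Finally, $|\nabla u^\alpha|^2=\frac{\alpha^2}\gamma\nabla p\cdot\nabla u$.
\end{proof}

\subsection{Case $G(p)=p_H-p$}

Since $0\le u_0\le u_*$ and $u_0\not\equiv0$, we have $\Phi(u_0)<|\Omega|h(0)$. Hence
$\Phi(u_0)=|\Omega|h(2c)$ for some $c\in(0,u_*/2]$. By Jensen's inequality and \eqref{diss},
\[
|\Omega|\,h(\overline u(t))\le\Phi(u(t))\le|\Omega|\,h(2c),
\]
and therefore $\overline u(t)\ge2c$ for all $t$. Where $u<c$, we thus have
$h(u)\le u_*\le u_*c^{-2}(u-\overline u)^2$. Where $u\ge c$, convexity of $h$ and \eqref{power}
give
\[
h(u)\le(u-u_*)\log\frac u{u_*}\le u_*^{1-\gamma}(u^\gamma-u_*^\gamma)\log\frac u{u_*}
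\le\frac{u_*^{1-\gamma}}c\,R(u).
\]
Integrating these two bounds and using \eqref{poincare}, we obtain $\Phi(u)\le CD(u)$ with $C$
independent of $t$. By \eqref{diss} and \eqref{CK}, $\|u(t)-u_*\|_{L^1}$ decays exponentially.
Interpolation with the bound of Lemma \ref{lem:max} gives the result for every finite $q$.

\subsection{Case $G(p)=0$}

Here $\overline u(t)=u_*$. From $\log y\le y-1$ we get $h(s)\le(s-u_*)^2/u_*$, so
\eqref{poincare} gives $\Phi(u)\le C(\Omega,\gamma)u_*^{-\gamma}D(u)$. As before,
$\|u(t)-u_*\|_{L^1}$ decays exponentially, now at a rate depending only on $\Omega$, $\gamma$
and $\overline u_0$.

To reach $q>1$, take $\beta(s)=\min(s,n)^\gamma$ and $F(0)=0$ in \eqref{test}. By \eqref{K},
\[
\ddt\int_\Omega F(u)\diff x\le\int_{\{u<n\}}u\,\big(K|\nabla p|-|\nabla p|^2\big)\diff x
\le\frac{K^2}4u_*|\Omega| .
\]
Integrating and letting $n\to\infty$ gives $\int_\Omega u^{\gamma+1}(t)\diff x\le C(1+t)$. For
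$q<\gamma+1$ we interpolate between $L^1$ and $L^{\gamma+1}$, and absorb the power of $1+t$ by
halving the rate. Theorem \ref{thm:stationary} is proved. \qed

\appendix
\section{Technical tools}

Besides the Sobolev and Poincar\'e inequalities, we rely on the following textbook facts, in
which $W=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^{-1})$.
\begin{itemize}
\item If $f\in H^1(\Omega)$, then $\nabla f=0$ a.e.\ on each level set of $f$, and
$\nabla\beta(f)=\beta'(f)\nabla f$ for $\beta$ Lipschitz and piecewise $C^1$
\cite[Section 7.4]{GT}.
\item The space $W$ embeds continuously in $C([0,T];L^2(\Omega))$, and $C^1([0,T];H^1(\Omega))$
is dense in $W$ \cite[Chapter 1]{LM}.
\item The embedding of $W$ in $L^2(\Omega_T)$ is compact (Aubin-Lions lemma, see \cite{Simon}).
\end{itemize}

It remains to justify \eqref{test} in the whole class of Definition \ref{def:weak}. This is a
qualitative statement at fixed $\gamma$; in \cite{EPPS} such computations are carried out
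formally, with reference to an approximation scheme. The argument is the classical regularity
estimate for gradient flows \cite[Chapter III]{Brezis}, performed in $H^{-1}$ with the time
regularization of \cite{Landes}.

\begin{lemma}\label{lem:test}
Every weak solution with bounded initial datum belongs to $W$ and satisfies \eqref{test}.
\end{lemma}

\begin{proof}
Let $A(s)=\frac\gamma{\gamma+1}s^{\gamma+1}+\frac a2s^2$ and $L=1-\Delta$. We equip $H^{-1}$
with the scalar product $\langle f_1,L^{-1}f_2\rangle$, and $\|\cdot\|$ denotes the norm of
$L^2(0,T;H^{-1})$. Equation \eqref{nonlocal} reads
\[
\partial_tu+LA(u)=g:=A(u)+uG(p)-\DIV(u\nabla V).
\]
The function $u^{\gamma+1}$ lies in $L^\infty(0,T;L^1(\Omega))\cap L^{3/2}(\Omega_T)$, since
$\frac32(\gamma+1)\le2\gamma+1$. We have $\|f\|_{L^{6/5}}^2\le\|f\|_{L^1}\|f\|_{L^{3/2}}$, and
$L^{6/5}(\Omega)\subset H^{-1}$ for $d\le3$. Hence $A(u)$, $uG(p)$ and $g$ belong to
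$L^2(0,T;H^{-1})$.

For $\tau>0$ let $v\ge0$ solve $\tau\partial_tv+v=u$ with $v(0)=u_0$. Then
$z=u-v=\tau\partial_tv$ satisfies
\[
\partial_tz+\frac z\tau+LA(u)=g,\qquad z(0)=0 .
\]
Mollify this equation in $x$, take the scalar product in $H^{-1}$ with the mollified $z$,
integrate in time and drop the nonnegative term at time $T$. We have
$u,v\in L^{\gamma+2}(\Omega_T)$, and $A(u)$ lies in the dual space
$L^{(\gamma+2)/(\gamma+1)}(\Omega_T)$. We may therefore remove the mollification and obtain
\[
\frac1\tau\|z\|^2+\int_{\Omega_T}A(u)z\diff x\diff t\le\|g\|\,\|z\| .
\]
Since $A$ is increasing and nonnegative,
\[
\int_{\Omega_T}A(u)z\diff x\diff t\ge\tau\int_{\Omega_T}A(v)\partial_tv\diff x\diff t\ge-\tau E_0,
\qquad E_0:=\int_\Omega\int_0^{u_0(x)}A(s)\diff s\diff x .
\]
Thus $\|\partial_tv\|^2\le E_0+\|g\|\,\|\partial_tv\|$, which bounds $\|\partial_tv\|$
independently of $\tau$. Also $\|u-v\|=\tau\|\partial_tv\|\to0$ as $\tau\to0$. Therefore
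$u\in W$, and $A(u)=L^{-1}(g-\partial_tu)\in L^2(0,T;H^1(\Omega))$.

It follows that $u\nabla\mu=\nabla A(u)-u\nabla V\in L^2(\Omega_T)$, so \eqref{nonlocal} can be
tested with $\beta(u)\in L^2(0,T;H^1(\Omega))$. To conclude we need
\[
\int_0^t\langle\partial_tu,\beta(u)\rangle\diff s=\int_\Omega F(u(t))\diff x-\int_\Omega F(u(0))\diff x .
\]
Extend $\beta$ by $\beta(0)$ to negative arguments. The formula is clear for
$u_n\in C^1([0,T];H^1(\Omega))$. It passes to the limit when $u_n\to u$ in $W$, because then
$u_n\to u$ in $C([0,T];L^2(\Omega))$ and $\beta(u_n)\rightharpoonup\beta(u)$ in
$L^2(0,T;H^1(\Omega))$.
\end{proof}

\end{document}
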